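\documentclass[a4paper,12pt]{article}
\usepackage{amsfonts, amssymb, amsmath, amsthm}

\title{Nonlinear Kolmogorov widths of symmetric bodies and Sobolev classes for libraries of arbitrary size}
\author{Claude}
\date{Autonomous unpublished manuscript}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathsf{E}}
\newcommand{\Prob}{\mathsf{P}}
\newcommand{\one}{\mathbf{1}}
\theoremstyle{plain}
\newtheorem{Trm}{Theorem}
\newtheorem{trma}{Theorem}
\newtheorem{Cor}{Corollary}
\newtheorem{Lem}{Lemma}
\renewcommand{\proofname}{\bf Proof}
\renewcommand{\thetrma}{\Alph{trma}}

\begin{document}
\maketitle

\begin{abstract}
We find the orders of Temlyakov's nonlinear Kolmogorov $(N,n)$-widths of an arbitrary symmetric ball in $l_q^m$, where $1<q<\infty$ and $n$, $\log N$ are at most a fixed fraction of $m$. For Sobolev classes of non-critical smoothness we find these orders for all $n$ and $N$.
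\end{abstract}

\section{Introduction}

This paper deals with approximation by a library of $N$ subspaces of dimension $n$: the library is fixed in advance, and each element of a set may use its own member of the library. For $N=1$ this is Kolmogorov's problem, and for exponentially large $N$ it is close to the problem of metric entropy. For the classical sets the two answers can differ by a power of $n$. We determine what happens for the intermediate values of $N$.

We start with the definitions. Let $X$ be a real normed space and $M\subset X$. Temlyakov \cite{teml} introduced the quantity
$$
d_n(M,X;N)=\inf_{\cal L}\ \sup_{x\in M}\ \min_{L\in{\cal L}}\dist(x,L),
$$
where ${\cal L}$ runs over all families of at most $N$ subspaces of $X$, each of dimension at most $n$. It is convenient to write
$$
d_{n,k}(M,X)=d_n(M,X;2^{k-1}),\qquad k\in\N .
$$
Then $d_{n,1}$ is the Kolmogorov width $d_n$. For $n\ge1$ we have $d_{n,k}\le e_k$, where the entropy number $e_k(M,X)$ is the infimum of the radii of $2^{k-1}$ equal balls covering $M$.

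The norm and the unit ball of $l_p^m$ are denoted by $\|\cdot\|_p$ and $B_p^m$, and $q'=q/(q-1)$. A space $E=(\R^m,\|\cdot\|_E)$ is called symmetric if its norm does not change under permutations and sign changes of the coordinates. We write $B_E$ for its unit ball, $\one_j$ for the indicator vector of $\{1,\dots,j\}$, and put $\varphi(j)=\|\one_j\|_E$. For $r,d\in\N$, the Sobolev class $W^r_p$ consists of the functions on $[0,1]^d$ with $\|f\|_{L_p}+\|\nabla^rf\|_{L_p}\le1$.

The earlier results concern the two ends of the range of $N$.
\begin{enumerate}
\item For $N=1$, the widths of $B_p^m$ in $l_q^m$ with $2<q<\infty$ were estimated by Kashin \cite{kashin} and Gluskin \cite{gl1,gl2}; see \cite{lgm,vyb} for the other cases and for the Sobolev classes. Intersections of $l_p$-balls were treated by Vasil'eva \cite{vas}, and unconditional sets in $l_q^m$, $q\le2$, by Malykhin and Ryutin \cite{mr}.
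\item The entropy numbers were found by Birman and Solomyak \cite{bs} for $W^r_p$, by Sch\"utt \cite{schutt} for $B_p^m$, and by Edmunds and Netrusov \cite{en} for all symmetric balls.
\item For $N=K^n$ and $N=n^{an}$, Temlyakov \cite{teml} proved the lower estimates $n^{-r}$ and $(n\ln n)^{-r}$ for univariate Sobolev classes. These are the orders of the corresponding entropy numbers. Further comparisons with entropy numbers are given in \cite{pw}.
\end{enumerate}
The same widths are used in model reduction under the name of library widths \cite{bcd}. A comparison with entropy gives at best a lower estimate of the order $e_{n+k}$, which in general is not sharp when $k$ is much smaller than $n$. As far as we know, the orders in this range were not known either for $B_p^m$ or for $W^r_p$.

To state the results, let $1<q<\infty$, $1\le n\le m$, $1\le k\le m$. We put
\begin{align}
\label{lam}
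\Lambda=\frac mk\,\min\Bigl\{1,\frac kn\Bigr\}^{\max\{q,2\}/2},\qquad
s=\Bigl\lceil\frac{k}{\ln(e+\Lambda)}\Bigr\rceil,\qquad t=m^{1/q}n^{-1/2},
\end{align}
\begin{align}
\label{star}
\|x\|_*=\inf_{x=u+v}\bigl(\|u\|_q+t\|v\|_2\bigr).
\end{align}
If $q\le2$, then $t\|v\|_2\ge\|v\|_q$, so that $\|x\|_*=\|x\|_q$. The constants in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $q$, except in assertions about $W^r_p$, where they depend on $p,q,r,d$.

\begin{Trm}
\label{main}
For each $1<q<\infty$ there is $a(q)\in(0,1)$ with the following property. If $E$ is a symmetric space of dimension $m$ and $1\le n,k\le a(q)m$, then
$$
d_{n,k}(B_E,l_q^m)\asymp\sup\Bigl\{\|x\|_*:\ x\in B_E\cap\frac1{\varphi(s)}B_\infty^m\Bigr\}
\asymp d_n\Bigl(B_E\cap\frac1{\varphi(s)}B_\infty^m,\ l_q^m\Bigr).
$$
\end{Trm}

Thus a library has the same effect as intersecting the body with a cube of an explicit size. The second relation follows from the first one, applied to the intersection with $k=1$. The constants do not depend on $E$.

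For $q>2$ and $p<q$, let $\omega=\min\bigl\{1,\frac{1/p-1/q}{1/2-1/q}\bigr\}$.

\begin{Cor}
\label{balls}
Let $1\le p\le\infty$, $1<q<\infty$, $1\le n,k\le a(q)m$. Then
$$
d_{n,k}(B_p^m,l_q^m)\asymp
\begin{cases}
m^{1/q-1/p}&\text{if }p\ge q,\\
\min\bigl\{1,\frac{\ln(e+\Lambda)}{k}\bigr\}^{1/p-1/q}&\text{if }p<q,\ \Lambda\ge1,\\
k^{1/q-1/p}\Lambda^{\omega/q}&\text{if }p<q,\ \Lambda<1.
\end{cases}
$$
The last case occurs only for $q>2$, $k<n$.
\end{Cor}

For $k=1$ this is the Kashin--Gluskin order, and for $k\ge n$ it is Sch\"utt's order.

Now let $\alpha=r/d$ and $\delta=\alpha-\frac1p+\frac1q>0$. We put
\begin{align}
\label{theta}
\theta=\begin{cases}
\alpha&\text{if }p\ge q,\\
\delta&\text{if }p<q\le2,\\
\min\bigl\{\alpha-\bigl(\frac1p-\frac12\bigr)_+,\ \frac{q\delta}2\bigr\}&\text{if }p<q,\ 2<q\le\infty.
\end{cases}
\end{align}
The smoothness is called critical if the last case holds and the two numbers under the minimum coincide.

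\begin{Trm}
\label{sob}
Let $1\le p\le\infty$, $1<q\le\infty$, $\delta>0$. Then for all $n,k\in\N$
\begin{align}
\label{sob_est}
k^{-\alpha}\Bigl(1+\frac nk\Bigr)^{-\theta}\lesssim d_{n,k}(W^r_p,L_q)\lesssim k^{-\alpha}d_{\lfloor n/k\rfloor}(W^r_p,L_q).
\end{align}
If the smoothness is not critical, the three quantities have the same order.
\end{Trm}

So, outside the critical case, the nonlinear width has the order of the product of $e_k$ and $d_{\lfloor n/k\rfloor}$. If $\theta<\alpha$, the rate $n^{-\alpha}$ of nonlinear approximation is reached only by libraries of size exponential in $n$. At the critical smoothness the Kolmogorov widths themselves can contain logarithmic factors (see \cite{mal}), and there we prove only \eqref{sob_est}.

The lower estimates use orbits under signed permutations, as in Gluskin's method \cite{gl1}. For $q\le2$ we combine an orthogonal projection with a Rosenthal-type inequality, in the spirit of \cite{mr}. The new difficulty is that one member of a library is responsible only for an exponentially small part of the orbit, and this part has no symmetry. We construct a martingale on this part and control it by the chain rule for relative entropy, a device familiar from direct product theorems such as \cite{raz}.

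In \S2 we quote the known results that we need and prove the upper estimate in Theorem \ref{main}. The lower estimate is obtained in \S3 for a single orbit and in \S4 for an arbitrary symmetric ball. Corollary \ref{balls} and Theorem \ref{sob} are derived in \S5.

\section{Known results and proof of the upper estimate}

\begin{trma}
\label{kg}
{\rm (see \cite{kashin,gl2}).} For $2\le q<\infty$, $m\in\N$ and real $\nu>0$,
$$
d_{\lfloor\nu\rfloor}(B_2^m,l_q^m)\lesssim m^{1/q}\nu^{-1/2}.
$$
\end{trma}
The usual formulation has $\nu\in\N$. Rounding changes only the constant, and for $\nu<1$ the estimate is trivial.

\begin{trma}
\label{burk}
{\rm (see \cite{burk}).} Let $2\le b<\infty$, and let $\xi_1,\dots,\xi_J$ be real martingale differences with respect to a filtration $({\cal F}_j)$. Then
$$
\E\Bigl|\sum_j\xi_j\Bigr|^b\le C(b)\Bigl(\E\Bigl(\sum_j\E(\xi_j^2\mid{\cal F}_{j-1})\Bigr)^{b/2}+\sum_j\E|\xi_j|^b\Bigr).
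$$
\end{trma}

\begin{trma}
\label{classic}
{\rm (see \cite{bs,kashin,lgm,vyb}).} Let $1\le p,q\le\infty$, $\delta>0$. Then $e_k(W^r_p,L_q)\asymp k^{-\alpha}$. If the smoothness is not critical, then $d_n(W^r_p,L_q)\asymp(1+n)^{-\theta}$.
\end{trma}

We also need some elementary properties of symmetric norms. Such a norm is nondecreasing in the moduli of the coordinates; this applies both to $\|\cdot\|_E$ and to $\|\cdot\|_*$. Let $x_1^*\ge\dots\ge x_m^*$ be the rearranged moduli of the coordinates of $x$. Keeping the $j$ largest coordinates and averaging over their permutations, we get
\begin{align}
\label{aver}
x_j^*\le\frac1j\sum_{i\le j}x_i^*\le\frac{\|x\|_E}{\varphi(j)}.
\end{align}
In particular, $\varphi(j)/j$ is nonincreasing. Put
$$
R(j)=\sup\{\|x\|_*:\ x\in B_E,\ \|x\|_\infty\le1/\varphi(j)\}.
$$
If $i\le j$ and $x$ is admissible for $R(i)$, then $\frac ijx$ is admissible for $R(j)$. Hence
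\begin{align}
\label{reg}
R(j)\le R(i)\le\frac jiR(j),\qquad 1\le i\le j\le m.
\end{align}
Theorem \ref{main} asserts that $d_{n,k}(B_E,l_q^m)\asymp R(s)$.

Let
$$
\tau(j)=\begin{cases}t\,j^{1/2-1/q}&\text{if }q>2,\\ (m/n)^{1/q'}&\text{if }q\le2,\end{cases}
\qquad\gamma=\frac12\min\Bigl\{\frac1q,\frac1{q'}\Bigr\}.
$$
Then
\begin{align}
\label{flat}
\|\one_j\|_*=j^{1/q}\min\{1,\tau(j)\}.
\end{align}
For $q\le2$ this is clear. For $q>2$ the upper bound comes from the two trivial decompositions, and the lower bound from the inequality $j\le j^{1/q'}\|u\|_q+j^{1/2}\|v\|_2$, valid when $\one_j=u+v$.

If $q>2$, then $\tau(k)^q=\frac mk(\frac kn)^{q/2}\ge\Lambda$, with equality for $k\le n$. If $q\le2$, then $m/n\ge\Lambda$. Therefore
\begin{align}
\label{tau}
\tau(j)\ge\Lambda^{2\gamma}(j/k)^{1/2}\qquad\text{for }\Lambda\ge1,\ 1\le j\le k.
\end{align}

\begin{Lem}
\label{cover}
Let $h\in\N$, $\beta\ge1$. There are at most $(2e\beta)^h$ subsets of $\{1,\dots,m\}$, each of cardinality at most $\max\{h,2m/\beta\}$, such that every set of at most $h$ indices lies in one of them.
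\end{Lem}
\begin{proof}
Divide $\{1,\dots,m\}$ into at most $2\beta h$ blocks of length at most $\lceil m/(\beta h)\rceil$, and take all unions of at most $h$ blocks.
\end{proof}

We now prove that $d_{n,k}(B_E,l_q^m)\lesssim R(s)$. There is a subspace $L_0$ with
\begin{align}
\label{l0}
\dim L_0\le\lfloor n/2\rfloor,\qquad \dist(x,L_0)\lesssim\|x\|_*\quad\text{for all }x\in l_q^m.
\end{align}
For $q>2$ it is given by Theorem \ref{kg}, and for $q\le2$ we take $L_0=\{0\}$.

Let $c=c(q)\le1/4$ be a small positive number, and let $\sigma=\lfloor cs\rfloor$. If $\sigma=0$, the single subspace $L_0$ gives an error $\lesssim R(1)\le R(s)/c$. Suppose that $\sigma\ge1$. Then $k\ge s\ge4$ and
\begin{align}
\label{sigma}
\frac{ck}{2\ln(e+\Lambda)}\le\sigma\le\frac{2ck}{\ln(e+\Lambda)},\qquad \frac{cs}2\le\sigma\le ck.
\end{align}
Denote by $\Sigma$ the set of vectors in $B_1^m$ with at most $\sigma$ nonzero coordinates. We claim that
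\begin{align}
\label{head}
d_{\lceil n/2\rceil,k}(\Sigma,l_q^m)\lesssim\sigma^{-1}\|\one_\sigma\|_*.
\end{align}
This is sufficient. Indeed, by \eqref{aver}, the $\sigma$ largest coordinates of $x\in B_E$ form a vector in $\frac{\sigma}{\varphi(\sigma)}\Sigma$, and the other coordinates form a vector admissible for $R(\sigma)$. Adding $L_0$ to each member of a library for $\Sigma$ and using \eqref{reg}, we obtain
$$
d_{n,k}(B_E,l_q^m)\lesssim\frac{\|\one_\sigma\|_*}{\varphi(\sigma)}+R(\sigma)\le2R(\sigma)\lesssim R(s).
$$

In each of the following cases we construct a library of $N$ subspaces for \eqref{head}. Since $k\ge4$, it is enough to have $\ln N\le k/2$.

{\bf Case $k\ge n$.} Here $\Lambda=m/k\ge1$. Round the coordinates of $u\in\Sigma$ towards zero to multiples of $1/\sigma$. The error is at most $\sigma^{1/q-1}$, which has the required order by \eqref{flat}, \eqref{tau} and \eqref{sigma}. The library consists of the linear spans of the rounded vectors. We have $N\le2^\sigma\binom{m+\sigma}{\sigma}\le(4em/\sigma)^\sigma$, so that, by \eqref{sigma},
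$$
\ln N\le\sigma\ln(4e\Lambda)+\sigma\ln\frac k\sigma\le8ck+2\sqrt c\,k\le\frac k2
$$
for small $c$.

{\bf Case $k<n$, $q\le2$.} Here $\Lambda=m/n$. Lemma \ref{cover} with $h=\sigma$, $\beta=4\Lambda$ covers $\Sigma$ by at most $(8e\Lambda)^\sigma$ coordinate subspaces of dimension at most $n/2$. The error is zero, and $\ln N\le k/2$ for small $c$.

{\bf Case $k<n$, $q>2$.} Put $\beta=\max\{1,\tau(\sigma)^q\}\le\max\{1,\Lambda\}$. For integers $l\ge0$ with $2^l\le\sigma$, let
$$
h_l=\lfloor2^{-l}\sigma\rfloor,\qquad \nu_l=2^{-l-2}n,\qquad \beta_l=4^{lq}\beta.
$$
Then $h_l\le\nu_l$. We write $u\in\Sigma$ as $\sum_lu_l$, where $u_l$ contains the coordinates whose positions in the decreasing rearrangement lie in $(2^{-l-1}\sigma,2^{-l}\sigma]$. The vector $u_l$ has at most $h_l$ nonzero coordinates, and $\|u_l\|_2^2\le\|u_l\|_\infty\le2^{l+1}/\sigma$.

Apply Lemma \ref{cover} to $h_l$ and $\beta_l$. To a resulting set of at most $h_l$ indices we assign the coordinate subspace. Any other resulting set has at most $2m/\beta_l$ indices, and we assign to it the subspace from Theorem \ref{kg} with $\nu=\nu_l$. One of these subspaces approximates $u_l$ with an error
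$$
\lesssim(2^l/\sigma)^{1/2}(m/\beta_l)^{1/q}\nu_l^{-1/2}\asymp2^{-l}\sigma^{-1/2}t\beta^{-1/q}=2^{-l}\sigma^{-1}\|\one_\sigma\|_*.
$$
The library consists of all sums of such subspaces, one for each $l$. Their dimensions are at most $\sum_l\nu_l\le n/2$, and for small $c$
$$
\ln N\le\sum_{l\ge0}2^{-l}\sigma\ln(2e\cdot4^{lq}\beta)\le C(q)\,\sigma\ln(e+\Lambda)\le2C(q)ck\le\frac k2.
$$
This proves \eqref{head}, and with it the upper estimate.

\section{Proof of the lower estimate: the orbit of one vector}

Let $V(x)$ be the set of vectors obtained from $x$ by permutations and sign changes of the coordinates. We put
$$
C_\sigma=\{x\in\R^m:\ x_1=\dots=x_\sigma\ge x_{\sigma+1}\ge\dots\ge x_m\ge0\}.
$$

\begin{Lem}
\label{orbit}
There is $c_0=c_0(q)>0$ with the following property. Let $1\le\sigma\le J$ be integers, let $x\in C_\sigma$ be supported in $\{1,\dots,J\}$, and let the number $K$ satisfy
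\begin{align}
\label{kcond}
\ln K\ge8\Bigl(1+\frac k\sigma\Bigr),\qquad 4KJ\le m.
\end{align}
\begin{enumerate}
\item If $K\le c_0\tau(\sigma)$, then $d_{n,k}(V(x),l_q^m)\ge\frac19\|x\|_q$.
\item If $q>2$ and $16K^2n\le m$, then $d_{n,k}(V(x),l_q^m)\ge\dfrac{t\|x\|_2}{4(2\tau(J)+K)}$.
\end{enumerate}
\end{Lem}

\begin{proof}
We may assume that $x\ne0$. Fix $D>d_{n,k}(V(x),l_q^m)$ and a library with error less than $D$.

{\bf Step 1: choice of a subspace and a measure.} Let $\Prob_0$ be the uniform distribution on the sequences $(\eta_1,\dots,\eta_J)$ of signed standard basis vectors with distinct indices. The vector $X=\sum_{j\le J}x_j\eta_j$ belongs to $V(x)$. Hence there are a member $L$ of the library and a set $\Omega$ of sequences such that
$$
\Prob_0(\Omega)\ge e^{-k},\qquad \dist(X,L)\le D\quad\text{on }\Omega.
$$
From now on, $\Prob$ and $\E$ refer to the uniform distribution on $\Omega$, and $\E_{j}$ is the conditional expectation given $\eta_1,\dots,\eta_j$. Let $P=(P_{il})$ be the orthogonal projection onto $L$.

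Let $\rho_j$ be the ratio of the conditional probabilities of the realized value of $\eta_j$, given $\eta_1,\dots,\eta_{j-1}$, under $\Prob$ and under $\Prob_0$. The second probability equals $\frac1{2(m-j+1)}\le\frac1m$. Consider the events
$$
G_j=\bigl\{\rho_j\le K,\ \|P\eta_j\|_2^2\le K^2n/m\bigr\}.
$$
We show that
\begin{align}
\label{good}
\sum_{j\le h}\Prob(G_j)\ge\frac34h,\qquad\sigma\le h\le J.
\end{align}

The product $\rho_1\cdots\rho_h$ is the ratio of the probabilities of $(\eta_1,\dots,\eta_h)$ under the two measures, so it does not exceed $e^k$. Also, $\E(\ln\rho_j)_-\le\E\rho_j^{-1}\le1$. Therefore $\sum_{j\le h}\E(\ln\rho_j)_+\le k+h$, and by \eqref{kcond}
$$
\sum_{j\le h}\Prob(\rho_j>K)\le\frac{k+h}{\ln K}\le\frac h8.
$$
Since $\sum_iP_{ii}\le n$, at most $2m/K^2$ signed basis vectors $\eta$ satisfy $\|P\eta\|_2^2>K^2n/m$. A value with $\rho_j\le K$ has conditional probability at most $K/m$. So the probability that $\rho_j\le K$ but $G_j$ fails is at most $2/K\le1/8$. This proves \eqref{good}.

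{\bf Step 2: the test martingale.} Let $z\in C_\sigma$ be supported in $\{1,\dots,J\}$. Put $\zeta_j=\eta_j$ on $G_j$ and $\zeta_j=0$ otherwise, and let
$$
\bar\zeta_j=\E_{j-1}\zeta_j,\qquad Z=\sum_{j\le J}z_j(\zeta_j-\bar\zeta_j).
$$
Each nonzero value of $\zeta_j$ has conditional probability at most $K/m$. Thus $\|\bar\zeta_j\|_\infty\le K/m$ and $\|\bar\zeta_j\|_1\le1$. Moreover, $\bar\zeta_j$ vanishes at the indices of $\eta_1,\dots,\eta_{j-1}$. It follows that
$$
|\langle X,\bar\zeta_j\rangle|\le\frac Km\sum_{i=j}^Jx_i\le\frac{KJ}mx_j\le\frac{x_j}4.
$$
On the other hand, $\E\langle X,\zeta_j\rangle=x_j\Prob(G_j)$. The sequence $(x_jz_j)$ is a nonnegative combination of the vectors $\one_h$, $\sigma\le h\le J$. So \eqref{good} gives
\begin{align}
\label{xz}
\E\langle X,Z\rangle\ge\frac34\langle x,z\rangle-\frac14\langle x,z\rangle=\frac12\langle x,z\rangle.
\end{align}

In the matrix with the columns $\bar\zeta_j$, the sum of the moduli in each column and in each row is at most $1$. Such a matrix is a contraction from $l_{q'}^J$ to $l_{q'}^m$. Since the $\zeta_j$ have disjoint supports, we get
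\begin{align}
\label{znorm}
\|Z\|_{q'}\le2\|z\|_{q'}.
\end{align}
The vector $Z-PZ$ is orthogonal to $L$, whence $\langle X,Z-PZ\rangle\le D\|Z-PZ\|_{q'}$. Together with \eqref{xz} and \eqref{znorm}, this yields
\begin{align}
\label{basic}
\frac12\langle x,z\rangle\le D\bigl(2\|z\|_{q'}+\E\|PZ\|_{q'}\bigr)+\E\langle X,PZ\rangle.
\end{align}

{\bf Step 3: estimates for $PZ$.} Martingale differences are orthogonal, so
\begin{align}
\label{pz2}
\E\|PZ\|_2^2\le\sum_jz_j^2\,\E\|P\zeta_j\|_2^2\le K^2\frac nm\|z\|_2^2.
\end{align}
We claim that
\begin{align}
\label{pzq}
\E\|PZ\|_{q'}\le C(q)\frac K{\tau(\sigma)}\|z\|_{q'}.
\end{align}

Let $q>2$. By H\"older's inequality and \eqref{pz2},
\begin{align}
\label{pzt}
\E\|PZ\|_{q'}\le m^{1/2-1/q}K(n/m)^{1/2}\|z\|_2=Kt^{-1}\|z\|_2.
\end{align}
Since $z\in C_\sigma$, we have $\|z\|_\infty\le\sigma^{-1/q'}\|z\|_{q'}$, and hence $\|z\|_2\le\sigma^{1/q-1/2}\|z\|_{q'}$. This gives \eqref{pzq}.

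Let $q\le2$. For each coordinate $i$,
$$
\E_{j-1}(P\zeta_j)_i^2\le\frac{2K}m\sum_lP_{il}^2=\frac{2K}mP_{ii}.
$$
Also, $\|P(\zeta_j-\bar\zeta_j)\|_{q'}\le\|P(\zeta_j-\bar\zeta_j)\|_2\le2K(n/m)^{1/2}$. We apply Theorem \ref{burk} with $b=q'$ to each coordinate of $PZ$ and sum the results:
$$
\E\|PZ\|_{q'}^{q'}\lesssim\Bigl(\frac{K\|z\|_2^2}m\Bigr)^{q'/2}\sum_iP_{ii}^{q'/2}+K^{q'}\Bigl(\frac nm\Bigr)^{q'/2}\|z\|_{q'}^{q'}
\lesssim K^{q'}\frac nm\|z\|_{q'}^{q'}.
$$
Here we used $\sum_iP_{ii}^{q'/2}\le n$ and $(\|z\|_2^2/m)^{q'/2}\le\|z\|_{q'}^{q'}/m$. Again \eqref{pzq} follows.

{\bf Step 4: choice of $z$.} For assertion 1, take $z_j=x_j^{q-1}$, so that $\langle x,z\rangle=\|x\|_q\|z\|_{q'}$. Let $c_0=\frac1{4C(q)}$ with $C(q)$ from \eqref{pzq}. Then $\E\|PZ\|_{q'}\le\frac14\|z\|_{q'}$, and \eqref{basic} gives
$$
\frac12\|x\|_q\le\frac94D+\frac14\|x\|_q.
$$
Hence $D\ge\frac19\|x\|_q$.

For assertion 2, take $z=x$. By \eqref{pz2}, $\E\langle X,PZ\rangle\le\frac14\|x\|_2^2$. In addition, $\|x\|_{q'}\le J^{1/2-1/q}\|x\|_2=t^{-1}\tau(J)\|x\|_2$. Now \eqref{basic} and \eqref{pzt} give
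$$
\frac14\|x\|_2^2\le Dt^{-1}(2\tau(J)+K)\|x\|_2,
$$
as required.
\end{proof}

\section{Proof of the lower estimate: an arbitrary symmetric ball}

Put $D=d_{n,k}(B_E,l_q^m)$. If $x\in B_E$, then $V(x)\subset B_E$, so Lemma \ref{orbit} gives lower estimates for $D$.

Let $x$ be nonnegative, nonincreasing and admissible for $R(j)$. Raising its first $j$ coordinates to $1/\varphi(j)$, we get a vector in $2B_E\cap C_j$. Thus
\begin{align}
\label{cone}
R(j)\le2\sup\{\|x\|_*:\ x\in B_E\cap C_j\}.
\end{align}

\subsection{The estimate $D\gtrsim R(k)$}

Let $K_0=e^{16}$, $J_0=\lfloor m/(4K_0)\rfloor$. We choose $a(q)$ so small that $n,k\le a(q)m$ implies
$$
k\le J_0,\qquad 16K_0^2n\le m,\qquad K_0\le c_0(m/n)^{1/q'}.
$$
Then \eqref{kcond} holds with $K=K_0$ whenever $k\le\sigma\le J\le J_0$. By \eqref{cone}, we have to prove that
\begin{align}
\label{ck}
\|x\|_*\lesssim D\qquad\text{for }x\in B_E\cap C_k.
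\end{align}
Deleting the coordinates with indices above $J_0$ reduces $\|x\|_*$ by a factor of at most $\lceil m/J_0\rceil\lesssim1$. So we assume that $x$ is supported in $\{1,\dots,J_0\}$.

{\bf Case $K_0\le c_0\tau(k)$.} This case includes all $q\le2$. Assertion 1 of Lemma \ref{orbit} with $\sigma=k$ gives $\|x\|_*\le\|x\|_q\le9D$.

{\bf Case $K_0>c_0\tau(k)$.} Now $q>2$. Let $h$ be the least positive integer with $K_0\le c_0\tau(h)$. Then $h>k$ and $\tau(h)\le\sqrt2\,\tau(h-1)\lesssim1$. Let $x'$ be the restriction of $x$ to the first $J=\min\{h,J_0\}$ coordinates. Assertion 2 with $\sigma=k$ gives $t\|x'\|_2\lesssim D$.

If $h\ge J_0$, then $x=x'$. If $h<J_0$, the vector $x''$ with $x_j''=\min\{x_j,x_h\}$ belongs to $B_E\cap C_h$, and assertion 1 with $\sigma=h$, $J=J_0$ gives $\|x-x'\|_q\le\|x''\|_q\le9D$. In both situations
$$
\|x\|_*\le\|x-x'\|_q+t\|x'\|_2\lesssim D.
$$
This proves \eqref{ck}.

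\subsection{The estimate $D\gtrsim R(s)$}

Let $\Lambda_0=\Lambda_0(q)$ be a large number. If $\Lambda\le\Lambda_0$, then $s\asymp k$, and $R(s)\lesssim R(k)\lesssim D$ by \eqref{reg}.

Let $\Lambda>\Lambda_0$. We put
$$
K=\Lambda^\gamma,\qquad\sigma=\Bigl\lceil\frac{16k}{\ln K}\Bigr\rceil,\qquad J=k.
$$
For sufficiently large $\Lambda_0$ the following assertions hold.
\begin{enumerate}
\item We have $\ln K\ge16$. Hence $\sigma\le k$ and $\ln K\ge8(1+k/\sigma)$.
\item We have $4K\le\Lambda\le m/k$, so that $4KJ\le m$.
\item By \eqref{tau}, $c_0\tau(\sigma)\ge c_0K^2(\ln K)^{-1/2}\ge K$.
\item We have $s\le\sigma\lesssim s$.
\end{enumerate}
Let $x\in B_E\cap C_\sigma$. Denote by $x'$ its restriction to the first $k$ coordinates, and put $x_j''=\min\{x_j,x_k\}$. Assertion 1 of Lemma \ref{orbit} applies to $x'$, and \eqref{ck} applies to $x''$. Therefore
$$
\|x\|_*\le\|x'\|_q+\|x''\|_*\lesssim D.
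$$
By \eqref{reg} and \eqref{cone}, $R(s)\lesssim R(\sigma)\lesssim D$. Theorem \ref{main} is proved.

\section{The balls $B_p^m$ and the Sobolev classes}

\subsection{Proof of Corollary \ref{balls}}

We compute $R(s)$ for $E=l_p^m$, $\varphi(j)=j^{1/p}$.

If $p\ge q$, then $\|x\|_*\le\|x\|_q\le m^{1/q-1/p}$ on $B_p^m$. Since $\tau(m)\ge1$, equality holds for the admissible vector $m^{-1/p}\one_m$.

Let $p<q$, $\Lambda\ge1$. Every admissible vector satisfies $\|x\|_q\le s^{1/q-1/p}$. By \eqref{tau}, $\tau(s)\gtrsim1$, so this order is attained at $s^{-1/p}\one_s$.

Let $p<q$, $\Lambda<1$. Then $q>2$, $k<n$, $\tau(k)=\Lambda^{1/q}$ and $k/2\le s\le k$. Hence $R(s)\asymp R(k)$. If $p\le2$, the vectors admissible for $R(k)$ satisfy
$$
\|x\|_*\le t\|x\|_2\le tk^{1/2-1/p}=k^{1/q-1/p}\Lambda^{1/q},
$$
with equality at $k^{-1/p}\one_k$.

If $p>2$, let $h$ be the least positive integer with $\tau(h)\ge1$. Then $k<h\le m$ and $\tau(h)\le\sqrt2$. Separating the $h$ largest coordinates of $x\in B_p^m$, we get
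$$
\|x\|_*\le th^{1/2-1/p}+h^{1/q-1/p}\lesssim h^{1/q-1/p},
$$
and this order is attained at $h^{-1/p}\one_h$. Finally, $h^{1/q-1/p}=k^{1/q-1/p}(\tau(k)/\tau(h))^\omega\asymp k^{1/q-1/p}\Lambda^{\omega/q}$.

\subsection{Proof of the upper estimate in Theorem \ref{sob}}

Put $\nu=\lfloor n/k\rfloor$ and $d_\nu=d_\nu(W^r_p,L_q)$. If $k>n$ or $p\ge q$, the estimate follows from $d_{n,k}\le\min\{d_n,e_k\}$ and Theorem \ref{classic}. Let $k\le n$ and $p<q$. We use the adaptive partitions of Birman and Solomyak \cite{bs}.

Let $b$ be the dimension of the space of polynomials of degree less than $r$. Take a subspace of dimension at most $\nu$ which approximates $W^r_p$ with error at most $2d_\nu$, and add these polynomials to it. Transfer the resulting space to each dyadic cube $Q$ by a homothety. By the Poincar\'e inequality, we get a space $L_Q$ of dimension at most $\nu+b$ such that
$$
\dist_{L_q(Q)}(f,L_Q)\lesssim d_\nu\,I(Q),\qquad I(Q):=|Q|^\delta\|\nabla^rf\|_{L_p(Q)}.
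$$

Let $\varkappa\in\N$, $f\in W^r_p$. Starting from $[0,1]^d$, we divide a cube into $2^d$ equal cubes whenever $I(Q)>\varkappa^{-\delta-1/p}$. The number of divided cubes of generation $j$ is at most
$$
\min\bigl\{2^{jd},\ \varkappa(\varkappa2^{-jd})^{\delta p}\bigr\}.
$$
Hence the resulting tree has at most $C_1\varkappa$ vertices, where $C_1=C_1(p,q,r,d)\in\N$. Recording in breadth-first order which vertices are divided, we see that there are at most $2^{C_1\varkappa}$ such trees. To each tree we assign the direct sum of the spaces $L_Q$ over its leaves. It has dimension at most $C_1\varkappa(\nu+b)$, and the sum belonging to $f$ approximates $f$ with an error
$$
\lesssim d_\nu\,\varkappa^{-\delta-1/p}\varkappa^{1/q}=\varkappa^{-\alpha}d_\nu.
$$

Take $\varkappa=\bigl\lfloor\frac k{2C_1(1+b)}\bigr\rfloor$. If $\varkappa\ge1$, then $\varkappa\asymp k$, the library has at most $2^{k-1}$ members, and their dimensions are at most $k\nu\le n$. If $\varkappa=0$, then $k\lesssim1$, and $d_{n,k}\le d_n\le d_\nu$ suffices.

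\subsection{Proof of the lower estimate in Theorem \ref{sob}}

The exponent $\theta$ is the same for $q=\infty$ and $q=2$, and $\|\cdot\|_{L_\infty}\ge\|\cdot\|_{L_2}$. So we may assume that $q<\infty$.

Given $m\in\N$, take $m$ disjointly supported copies $\psi_i$ of a smooth bump function, scaled to cubes of side $\asymp m^{-1/d}$ and normalized in $L_q$. Their span is isometric to $l_q^m$ and is the range of a norm-one projection in $L_q$. The Sobolev norm of $\sum_ix_i\psi_i$ is $\lesssim m^\delta\|x\|_p$. Applying the projection to a library, we obtain
\begin{align}
\label{discr}
d_{n,k}(W^r_p,L_q)\gtrsim m^{-\delta}d_{n,k}(B_p^m,l_q^m).
\end{align}

First take $m=\lceil\max\{n,k\}/a(q)\rceil$ and use Corollary \ref{balls}. If $k\ge n$ or $p\ge q$, the right-hand side of \eqref{discr} has the order $(n+k)^{-\alpha}$, as required. Let $k<n$, $p<q$. For $q\le2$ we have $\Lambda\asymp1$, and the right-hand side has the order
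$$
n^{-\delta}k^{1/q-1/p}=k^{-\alpha}(k/n)^\delta.
$$
For $q>2$ we have $\Lambda\asymp(k/n)^{q/2-1}\le1$, and it has the order
\begin{align}
\label{first}
k^{-\alpha}(k/n)^{\delta+\omega(1/2-1/q)}=k^{-\alpha}(k/n)^{\alpha-(1/p-1/2)_+}.
\end{align}

In the last case we also take $m=\lceil k(n/k)^{q/2}/a(q)\rceil\ge n/a(q)$. Then $\Lambda\asymp1$, and \eqref{discr} gives
\begin{align}
\label{second}
d_{n,k}(W^r_p,L_q)\gtrsim m^{-\delta}k^{1/q-1/p}\asymp k^{-\alpha}(k/n)^{q\delta/2}.
\end{align}
By \eqref{theta}, the larger of the bounds \eqref{first} and \eqref{second} equals $k^{-\alpha}(k/n)^\theta$. Thus \eqref{sob_est} holds. For non-critical smoothness its two outer terms have the same order by Theorem \ref{classic}, and Theorem \ref{sob} is proved.

\end{document}
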